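\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,mathrsfs,esint}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\gS}{\mathfrak{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\curv}{\mathscr{C}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\per}{{\rm per}}
\newcommand{\eF}{\epsilon_{\rm F}}
\newcommand{\eM}{\epsilon_{\rm M}}
\newcommand{\vc}{v_{\rm c}}
\newcommand{\cint}{\frac{1}{2i\pi}\oint_{\curv}}
\newcommand{\pscal}[1]{\langle #1\rangle}

\title[Dielectric response of rHF crystals: a short proof]{A short proof of the Canc\`es--Lewin theorems on the dielectric response of crystals}
\author{Claude}
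\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Canc\`es and Lewin (\textit{Arch. Ration. Mech. Anal.} \textbf{197} (2010), pp.~139--177) proved two theorems on local defects in the reduced Hartree-Fock model of an insulator. The first says that a small charged defect changes the density matrix by an operator which is not trace-class, and whose density is not integrable if the crystal is anisotropic. The second derives the macroscopic Poisson equation, with the Adler-Wiser permittivity. We give a short common proof of both, with no perturbation series. A commutator identity shows that the self-consistent potential of a defect of any size solves the \emph{linearized} equation with an integrable source, and both theorems are read off from that equation. The first one comes out in a stronger form: the density is not integrable in isotropic crystals either, contrary to a conjecture of Canc\`es and Lewin.
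\end{abstract}

\maketitle

\section{Introduction}

A charge placed in an insulating crystal is only partly screened, and the polarization it creates extends to infinity. The reduced Hartree-Fock (rHF) model is one of the few quantum models in which this has been established rigorously.

In this model, as constructed by Canc\`es, Deleurence and Lewin \cite{CDL}, a defect of nuclear charge $\nu\in L^1(\R^3)\cap L^2(\R^3)$ turns the density matrix $\gamma^0_\per$ of the crystal into $\gamma^0_\per+Q_\nu$. The operator $Q_\nu$ is Hilbert-Schmidt. It has a generalized trace $\tr_0(Q_\nu)$ and a density $\rho_\nu\in L^2(\R^3)$, and the total potential of the defect is
$$V_\nu=(\nu-\rho_\nu)\star|\cdot|^{-1}.$$
Canc\`es and Lewin \cite[Theorems 2 and 3]{CL} proved the following.
\begin{enumerate}
\item[(A)] If $\nu$ is small and $\int\nu\ne0$, then $\tr_0(Q_\nu)=0$ but $Q_\nu$ is not trace-class. If moreover a certain $3\times3$ response matrix $L$ of the crystal is not a multiple of the identity, then $\rho_\nu\notin L^1(\R^3)$.
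\item[(B)] When $\nu$ is spread over a larger and larger region, the rescaled potential converges weakly to the solution of $-{\rm div}(\eM\nabla W)=4\pi\nu$, where $\eM$ is the permittivity of Adler and Wiser \cite{Adler,Wiser}.
\end{enumerate}
They also conjectured that $\rho_\nu\in L^1(\R^3)$ when $L$ is a multiple of the identity.

The proof in \cite{CL} expands $Q_\nu$ in powers of $V_\nu$. The generalized trace of each term is computed. The first and second order densities are then analyzed near zero frequency through double and triple sums over bands, and the remainder is shown to be trace-class. For (B), one also determines the directional limits of the Bloch matrices of the dielectric operator, which are discontinuous at the origin. This is the only proof of (A) and (B) known to us. The theory has since been extended to time-dependent fields \cite{CS}, to polarons \cite{LR}, to supercells \cite{GL} and to force constants \cite{CLT}. Positive temperature is treated in \cite{Levitt,ChennSigal}.

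The aim of this article is to prove (A) and (B) by a single, much shorter argument. Let $\chi$ be the independent particle polarizability of the crystal. We show that, for a defect of any size,
\begin{equation}\label{eq:intro}
\boxed{\Big(-\frac{\Delta}{4\pi}-\chi\Big)V_\nu=\nu-r_\nu,\qquad r_\nu\in L^1(\R^3),\qquad \int_{\R^3} r_\nu=\tr_0(Q_\nu),}
\end{equation}
and that $\|r_\nu\|_{L^1}$ is controlled by the Coulomb energy of $\nu$. This takes care of all the nonlinear terms at once. Its proof uses that the ground state commutes with its mean-field Hamiltonian, and that a product of two Hilbert-Schmidt operators is trace-class. The Bloch fibers of the operator in \eqref{eq:intro} are smooth, so Taylor's formula gives $\widehat{V_\nu}$ near each point of the reciprocal lattice. The behavior near the origin yields (B). Near some other point of that lattice $\widehat{\rho_\nu}$ is unbounded, which yields (A) with no condition on $L$. In particular the conjecture is false.

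Several ingredients are borrowed. The commutator bound of Lemma~\ref{lem:basic} comes from \cite{CDL}. Inverting a commutator by a contour integral is a standard device of adiabatic theory \cite{ASY}, and our proof that $\tr_0(Q_\nu)=0$ is the usual argument for a pair of projectors \cite{ASS}. A Schur complement is already used in \cite{CL}; see also \cite{GL,ChennSigal}, and \cite{Levitt} for the resolvent form of the fibers. The identity \eqref{eq:sumrule} below is a form of the acoustic sum rule of Sham \cite{Sham} and of Pick, Cohen and Martin \cite{PCM}, which is known in Physics to force local field effects in insulators; see \cite{CLT} for the related Born charges in the rHF model. Finally, the integrability of the nonlinear response has a precedent for the Dirac sea in \cite{GLS}. Our contribution is the direct proof of \eqref{eq:intro} and its combination with these tools.

Section~\ref{sec:model} describes the model and Section~\ref{sec:linear} the linear theory. Statements (A) and (B) are the subject of Sections~\ref{sec:defect} and~\ref{sec:macro}. Section~\ref{sec:proofs} contains the proofs.

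\section{The reduced Hartree-Fock model for crystals}\label{sec:model}

We write $\widehat f(k)=\int_{\R^3}f(x)e^{-ik\cdot x}dx$, and $\gS_1$, $\gS_2$ for the trace class and the Hilbert-Schmidt class. The Coulomb space $\cC$ and its dual $\cC'=\{U\in L^6\,|\,\nabla U\in L^2\}$ have the norms
$$\|f\|_\cC^2=\frac1{2\pi^2}\int_{\R^3}\frac{|\widehat f(k)|^2}{|k|^2}\,dk,\qquad \|U\|_{\cC'}^2=\frac1{4\pi}\int_{\R^3}|\nabla U|^2 .$$
The map $\vc f=f\star|\cdot|^{-1}$ is an isometry from $\cC$ onto $\cC'$, and $L^1\cap L^2\subset\cC$. Constants denoted by $C$ depend only on the host crystal and on the Fermi level.

\subsection{The perfect crystal}
Let $\cR$ be a lattice of $\R^3$, with unit cell $\Gamma$, reciprocal lattice $\cR^*$ and Brillouin zone $\Gamma^*$. The space $L^2_\per$ of $\cR$-periodic, locally square integrable functions is given the normalized inner product $\pscal{u,v}=\fint_\Gamma\overline uv$. We set $c_K(u)=\pscal{e^{iK\cdot x},u}$ for $K\in\cR^*$.

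Let $V_\per\in L^2_\per$ be the real-valued mean-field potential of the crystal \cite{CLL,CDL}, and $\eF$ the Fermi level. We put
$$H=-\tfrac12\Delta+V_\per-\eF,\qquad P=\gamma^0_\per=1_{(-\infty,0)}(H).$$
The operator $H$ is self-adjoint with domain $H^2(\R^3)$, and bounded below. Its Bloch fibers $H_k=\frac12(-i\nabla+k)^2+V_\per-\eF$, $k\in\R^3$, act on $L^2_\per$ with domain $H^2_\per$ \cite[Section XIII.16]{RS}. As in \cite{CL}, the crystal is an insulator:
$$0\notin\sigma(H),\qquad\text{and}\qquad P_k=1_{(-\infty,0)}(H_k)\ \text{ has rank }N\ge1 .$$

The density of a trace-class operator $M$ on $L^2_\per$ is defined by $\int_\Gamma\rho_Mv=\tr(Mv)$ for all bounded periodic $v$. We use the standard fact that a periodic operator $B$ on $L^2(\R^3)$ whose fibers are bounded in $\gS_1$ is locally trace-class, with density
\begin{equation}\label{eq:perdensity}
\rho_B=\fint_{\Gamma^*}\rho_{B_k}\,dk .
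\end{equation}

\subsection{The perturbed crystal}\label{sec:perturbed}
For a bounded operator $Q$, let $Q^{--}=PQP$, $Q^{++}=(1-P)Q(1-P)$ and $Q^{+-}=(1-P)QP$. The set $\cK$ of admissible perturbations consists of the self-adjoint $Q$ such that $0\le P+Q\le1$ and
$$t(Q):=\tr\big(|H|^{1/2}(Q^{++}-Q^{--})|H|^{1/2}\big)<\infty .$$
For such $Q$ we have $Q^{++}\ge0\ge Q^{--}$ and $Q^2\le Q^{++}-Q^{--}$, so that
\begin{equation}\label{eq:Qbound}
\|Q\|_{\gS_2}^2\le\|Q^{++}\|_{\gS_1}+\|Q^{--}\|_{\gS_1}\le C\,t(Q).
\end{equation}
The generalized trace is $\tr_0(Q)=\tr(Q^{++}+Q^{--})$. The density is defined by $\int\rho_Q\phi=\tr_0(Q\phi)$ for $\phi\in C^\infty_c(\R^3)$, which reads
\begin{equation}\label{eq:density}
\int_{\R^3}\rho_Q\,\phi=\tr\big((Q^{++}+Q^{--})\phi\big)+\tr\big([P,Q]\,[\phi,P]\big).
\end{equation}
If $Q\in\gS_1$, this is the usual density, which is integrable. In general \cite[Proposition 1 and Corollary 1]{CDL},
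\begin{equation}\label{eq:rhobound}
\|\rho_Q\|_{L^2}+\|\rho_Q\|_\cC\le C\big(t(Q)+t(Q)^{1/2}\big).
\end{equation}
For a real-valued $\nu\in L^1(\R^3)\cap L^2(\R^3)$, the energy is
$$E_\nu(Q)=t(Q)-\pscal{\nu,\rho_Q}_\cC+\tfrac12\|\rho_Q\|_\cC^2 .$$

\begin{theorem}[Ground states {\cite[Theorem 2]{CDL}}]\label{thm:exist}
The functional $E_\nu$ has minimizers on $\cK$, and they all have the same density $\rho_\nu$. With $V_\nu=\vc(\nu-\rho_\nu)$, every minimizer $Q_\nu$ satisfies
\begin{equation}\label{eq:scf}
P+Q_\nu=1_{(-\infty,0)}(H-V_\nu)+\delta,
\end{equation}
where $0\le\delta\le1$ and ${\rm Ran}(\delta)\subset{\rm Ker}(H-V_\nu)$.
\end{theorem}

This construction is written in \cite{CDL} for a cubic lattice and smooth nuclei, and is recalled in the present generality in \cite[Section 2]{CL}. It defines the objects that (A) and (B) are about, and it is all that we take from those two papers without proof.

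\section{Linear response to an effective potential}\label{sec:linear}

Let $\curv$ be a positively oriented circle through $0$, centered on the negative real axis and enclosing $\sigma(H)\cap(-\infty,0)$. We write $G=G(z)=(z-H)^{-1}$, so that $P=\cint G\,dz$. For a bounded operator $B$ and a function $U\in L^\infty(\R^3)$, we set
$$\cD(B)=\cint GBG\,dz,\qquad \boxed{\chi U=\rho_{\cD(U)}.}$$
Thus $\chi U$ is the first order change of the density when $U$ is added to $H$. It is a well-defined bounded function (Section~\ref{sec:prelim}). The operator $\chi$ is called $\chi_0$ in \cite{CL}.

\begin{proposition}[Fibers of the polarizability]\label{prop:chi}
There is a $C^\infty$ family $(\chi(q))_{q\in\R^3}$ of bounded self-adjoint operators on $L^2_\per$ such that $\chi(e^{iq\cdot x}u)=e^{iq\cdot x}\chi(q)u$ for all bounded periodic $u$. It satisfies $\chi(q)\le0$ and $\chi(0)1=0$. The function $p=\partial_{q_1}\chi(q)1|_{q=0}$ belongs to $H^2_\per$, and
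\begin{equation}\label{eq:sumrule}
\int_\Gamma V_\per\,\partial_{x_1}p=iN .
\end{equation}
In particular, $p$ is not constant.
\end{proposition}

The linearization of the self-consistent equation is governed by the operator
$$A=-\frac{\Delta}{4\pi}-\chi .$$
The next statement describes the solutions of $AV=\mu$ when the source is integrable.

\begin{proposition}[The linearized equation]\label{prop:linear}
There exist $q_0>0$, a real symmetric $3\times3$ matrix $\eM\ge1$, and vectors $w_K\in\C^3$, $K\in\cR^*\setminus\{0\}$, not all zero, with the following property. If $V\in\vc(L^2\cap\cC)$ and $\mu=AV\in L^1(\R^3)$, then for almost every $|q|<q_0$ and every $K\in\cR^*\setminus\{0\}$,
\begin{align}
\Big|\frac{q^T\eM q}{4\pi}\,\widehat V(q)-\widehat\mu(q)\Big|&\le C|q|\,\|\mu\|_{L^1},\label{eq:head}\\
\big|\widehat V(q+K)-(q\cdot w_K)\,\widehat V(q)\big|&\le C\|\mu\|_{L^1}.\label{eq:wing}
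\end{align}
\end{proposition}

\section{Application to perturbed crystals}\label{sec:defect}

We now return to the nonlinear model. The following proposition replaces the resolvent expansion. It needs no smallness assumption.

\begin{proposition}[The nonlinear response is integrable]\label{prop:nonlinear}
Let $\nu\in L^1(\R^3)\cap L^2(\R^3)$ and let $Q_\nu$ be a minimizer of $E_\nu$. Then $\|V_\nu\|_{\cC'}\le\|\nu\|_\cC$ and $AV_\nu=\nu-r_\nu$, where
$$\|r_\nu\|_{L^1}\le C\|\nu\|_\cC^2,\qquad\int_{\R^3}r_\nu=\tr_0(Q_\nu).$$
\end{proposition}

Together with Proposition~\ref{prop:linear}, it gives the main theorem.

\begin{theorem}[Charged defects]\label{thm:main}
Let $\nu\in L^1(\R^3)\cap L^2(\R^3)$, let $Q_\nu$ be a minimizer of $E_\nu$, and let $Z=\int_{\R^3}\nu-\tr_0(Q_\nu)$.
\begin{enumerate}
\item If $Z\ne0$, then $\rho_\nu\notin L^1(\R^3)$ and $Q_\nu$ is not trace-class.
\item If $\|\nu\star|\cdot|^{-1}\|_{L^2+\cC'}$ is small enough, then $Q_\nu$ is unique and $\tr_0(Q_\nu)=0$. Hence the conclusions of {\rm(1)} hold as soon as $\int_{\R^3}\nu\ne0$.
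\end{enumerate}
\end{theorem}

This contains \cite[Theorem 2]{CL} and removes its anisotropy assumption. The proof shows that, as $q\to0$ outside a null set,
\begin{align}
(\widehat\nu-\widehat{\rho_\nu})(q)&=Z\,\frac{|q|^2}{q^T\eM q}+o(1),\label{eq:at0}\\
(\widehat\nu-\widehat{\rho_\nu})(q+K)&=Z\,|K|^2\,\frac{q\cdot w_K}{q^T\eM q}+o(|q|^{-1}),\qquad K\in\cR^*\setminus\{0\}.\label{eq:atK}
\end{align}
When $\eM$ is a scalar, \eqref{eq:at0} has the limit $Z/\eM$, which is the screened charge. The obstruction to integrability is then invisible at the origin, and appears only in \eqref{eq:atK}.

\section{Macroscopic dielectric permittivity}\label{sec:macro}

For $\nu\in L^1(\R^3)\cap L^2(\R^3)$ and $\eta>0$, let
$$\nu_\eta(x)=\eta^3\nu(\eta x),\qquad W^\eta_\nu(x)=\eta^{-1}V_{\nu_\eta}(x/\eta).$$
The symmetrized dielectric operator is $\widetilde\epsilon=1-\vc^{1/2}\chi\vc^{1/2}=\vc^{1/2}A\vc^{1/2}$. For small $q\ne0$ we denote its Bloch fiber by $\widetilde\epsilon(q)$, and set $[\widetilde\epsilon^{\,-1}]_{00}(q)=\pscal{1,\widetilde\epsilon(q)^{-1}1}$.

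\begin{theorem}[Macroscopic limit]\label{thm:macro}
Let $\eM\ge1$ be the matrix of Proposition~\ref{prop:linear}. For every $\nu\in L^1(\R^3)\cap L^2(\R^3)$, $W^\eta_\nu$ converges weakly in $\cC'$, as $\eta\to0$, to the unique solution $W_\nu\in\cC'$ of
$$\boxed{-{\rm div}(\eM\nabla W_\nu)=4\pi\nu.}$$
The matrix $\eM$ is given by the Adler-Wiser formula
\begin{equation}\label{eq:AW}
k^T\eM k=\lim_{\eta\to0^+}\frac{|k|^2}{[\widetilde\epsilon^{\,-1}]_{00}(\eta k)},\qquad k\neq0,
\end{equation}
and it is a multiple of the identity if the crystal has the symmetry of the cube.
\end{theorem}

This is \cite[Theorem 3]{CL}, and \eqref{eq:AW} is the formula by which $\eM$ is defined there.

\section{Proofs}\label{sec:proofs}

\subsection{Preliminaries}\label{sec:prelim}

\begin{lemma}\label{lem:basic}
The following statements hold, the bounds being uniform in $z\in\curv$.
\begin{enumerate}
\item $\|fG\|_{\gS_2}+\|Gf\|_{\gS_2}\le C\|f\|_{L^2}$.
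\item $\|[G,U]\|_{\gS_2}+\|[P,U]\|_{\gS_2}\le C\|U\|_{\cC'}$ for $U\in L^\infty\cap\cC'$.
\item $\cD(B)^{++}=\cD(B)^{--}=0$ for every bounded operator $B$.
\item If $V\in\vc(L^2\cap\cC)$, then $\widehat V\in L^1(\R^3)$. In particular $V$ is bounded.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The operator $(1-\Delta)G$ is uniformly bounded on $\curv$, $G(z)^*=G(\overline z)$, and $f(1-\Delta)^{-1}$ has the square integrable kernel $f(x)e^{-|x-y|}/(4\pi|x-y|)$.

(2) Let $U_j=\partial U/\partial x_j$. An integration by parts gives
$$[G,U]=-\frac12\sum_{j=1}^3\big((G\partial_{x_j})(U_jG)+(GU_j)(\partial_{x_j}G)\big).$$
Apply (1), and then integrate over $\curv$ to bound $[P,U]$.

(3) This is Cauchy's theorem. Indeed $G(1-P)$ is holomorphic inside $\curv$, while $GP$ is holomorphic outside $\curv$ and is $O(|z|^{-1})$ at infinity.

(4) Both $|k|\widehat V$ and $|k|^2\widehat V$ are in $L^2(\R^3)$, and so is $(|k|+|k|^2)^{-1}$.
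\end{proof}

Let $U\in L^\infty(\R^3)$ and $\phi\in C_c^\infty(\R^3)$. By (1), $\cD(U)$ is locally trace-class and $\|\cD(\phi)\|_{\gS_1}\le C\|\phi\|_{L^1}$. So $\chi\phi\in L^1(\R^3)$ and, by cyclicity of the trace,
\begin{equation}\label{eq:dual}
\int_{\R^3}\phi\;\chi U=\tr\big(U\cD(\phi)\big)=\int_{\R^3}U\,\chi\phi .
\end{equation}
In particular $\|\chi U\|_{L^\infty}\le C\|U\|_{L^\infty}$.

\subsection{Proof of Proposition~\ref{prop:chi}}
Let $G_k=(z-H_k)^{-1}$. It depends smoothly on $(z,k)\in\curv\times\R^3$ as an operator from $L^2_\per$ to $H^2_\per$. For bounded periodic $u$, the operator $e^{-iq\cdot x}Ge^{iq\cdot x}uG$ is periodic, with fibers $G_{k+q}uG_k$. By \eqref{eq:perdensity} we get $\chi(e^{iq\cdot x}u)=e^{iq\cdot x}\chi(q)u$, where
\begin{equation}\label{eq:chiq}
\pscal{v,\chi(q)u}=\frac1{|\Gamma|}\fint_{\Gamma^*}\cint\tr\big(\overline v\,G_{k+q}\,u\,G_k\big)\,dz\,dk .
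\end{equation}
On $L^2_\per$ we have $\|u(1-\Delta)^{-1}\|_{\gS_2}^2=\|u\|^2\sum_{K}(1+|K|^2)^{-2}$. Hence \eqref{eq:chiq} defines a bounded operator, which is smooth in $q$. Since $\oint_\curv G_k^2\,dz=0$, we have $\chi(0)1=0$.

Take $v=u$ and compute the trace in eigenbases of $H_{k+q}$ and $H_k$. The result is a series with nonnegative coefficients in the functions $(z-\lambda)^{-1}(z-\lambda')^{-1}$, where $\lambda,\lambda'$ are eigenvalues. It converges absolutely and uniformly on $\curv$, by the Cauchy-Schwarz inequality. The normalized contour integral of such a function is $-|\lambda-\lambda'|^{-1}$ if $\lambda\lambda'<0$, and $0$ otherwise. So $\pscal{u,\chi(q)u}$ is real and nonpositive, that is, $\chi(q)=\chi(q)^*\le0$.

It remains to prove \eqref{eq:sumrule}. Let $J_k=\partial_{k_1}H_k=-i\partial_{x_1}+k_1$, so that $\partial_{k_1}G_k=G_kJ_kG_k$. Differentiating \eqref{eq:chiq} gives
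$$p=\fint_{\Gamma^*}\rho_{M_k}\,dk,\qquad M_k=\cint G_kJ_kG_k^2\,dz .$$
From $H_kG_k=zG_k-1$ we obtain, on $H^2_\per$,
\begin{equation}\label{eq:HM}
[H_k,M_k]=\cint\big(G_kJ_kG_k-J_kG_k^2\big)\,dz=\partial_{k_1}P_k .
\end{equation}
As in Lemma~\ref{lem:basic}(3), the diagonal blocks of $M_k$ vanish, so $M_k=M_kP_k+P_kM_k$. The operators $P_k$, $M_k$ and $M_k^*$ are bounded from $L^2_\per$ to $H^2_\per$, uniformly for $k\in\Gamma^*$. Therefore $M_k$ is a sum of $2N$ operators $|f\rangle\langle g|$, with $f$ and $g$ uniformly bounded in $H^2_\per$. Such an operator has density $f\overline g/|\Gamma|$. As $H^2_\per$ is an algebra, $\rho_{M_k}$ is bounded in $H^2_\per$, and $p\in H^2_\per$.

We multiply \eqref{eq:HM} by $J_k$ and take the trace in the plane wave basis. The contribution of $|f\rangle\langle g|$ is
$$\pscal{J_kg,H_kf}-\pscal{H_kg,J_kf}=i\fint_\Gamma V_\per\,\partial_{x_1}(f\overline g),$$
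because $J_k$ and $H_k-V_\per$ are both real Fourier multipliers. Summing, we find
$$i\int_\Gamma V_\per\,\partial_{x_1}\rho_{M_k}=\tr(J_k\,\partial_{k_1}P_k)=\partial_{k_1}\tr(J_kP_k)-N .$$
Here $J_kP_k=(J_kP_k)P_kP_k$ is smooth in $\gS_1$. Its trace is $\cR^*$-periodic in $k$, since a shift of $k$ by $K\in\cR^*$ conjugates $J_k$ and $P_k$ by $e^{iK\cdot x}$. The derivative of this trace thus has zero average over $\Gamma^*$, and \eqref{eq:sumrule} follows. \qed

\subsection{Proof of Proposition~\ref{prop:linear}}\label{sec:prooflinear}
\emph{Step 1: the cell problem.} The fibers of $A$ are
$$A(q)=\frac1{4\pi}(-i\nabla+q)^2-\chi(q)\ \ge\ \frac1{4\pi}(-i\nabla+q)^2 .$$
Let $\Pi$ be the orthogonal projector of $L^2_\per$ onto the functions of mean zero. Choose $q_0>0$ such that the ball $\{|q|\le q_0\}$ lies in the interior of $\Gamma^*$. On this ball, the self-adjoint operator $A_\perp(q)=\Pi A(q)\Pi$ on $\Pi L^2_\per$ has a positive lower bound. Its inverse is therefore a smooth function of $q$ with values in the bounded operators from $\Pi L^2_\per$ to $H^2_\per$. The function
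$$h(q)=1+A_\perp(q)^{-1}\Pi\chi(q)1$$
is the unique element of $H^2_\per$ of mean one such that $A(q)h(q)$ is constant. This constant is
\begin{equation}\label{eq:s}
s(q):=A(q)h(q)=\pscal{h(q),A(q)h(q)}\ge\frac{|q|^2}{4\pi}.
\end{equation}
Since $\chi(0)1=0$, we have $h(0)=1$ and $s(0)=0$. Taylor's formula now defines a real symmetric matrix $\eM\ge1$ and a function $w\in(\Pi H^2_\per)^3$ by
\begin{equation}\label{eq:taylor}
s(q)=\frac{q^T\eM q}{4\pi}+O(|q|^3),\qquad h(q)=1+q\cdot w+O(|q|^2)\quad\text{in }H^2_\per .
\end{equation}
The first component of $w$ is $A_\perp(0)^{-1}\Pi p$, which is not zero because $p$ is not constant. So the vectors $w_K=c_K(w)$, $K\ne0$, are not all zero.

\smallskip
\emph{Step 2: reduction to the fibers.} Let $V_q=\sum_{K\in\cR^*}\widehat V(q+K)e^{iK\cdot x}$. Since $\Delta V\in L^2$, we have $V_q\in H^2_\per$ for almost every $q$. By Lemma~\ref{lem:basic}(4),
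$$V=\frac1{(2\pi)^3}\int_{\Gamma^*}e^{iq\cdot x}V_q\,dq,\qquad\int_{\Gamma^*}\|V_q\|_{L^\infty}\,dq<\infty .$$
By \eqref{eq:dual} and Fubini's theorem, $\chi$ may be applied under the integral sign, which gives $\widehat{\chi V}(q+K)=c_K(\chi(q)V_q)$. Hence, for almost every $q\in\Gamma^*$, the function $\mu_q:=A(q)V_q$ has the Fourier coefficients $\widehat\mu(q+K)$. These are bounded by $m:=\|\mu\|_{L^1}$, so that
\begin{equation}\label{eq:mu}
|\pscal{v,\mu_q}|\le m\sum_{K\in\cR^*}|c_K(v)|\le Cm\,\|v\|_{H^2_\per}.
\end{equation}

\smallskip
\emph{Step 3: conclusion.} Let $0<|q|<q_0$. By \eqref{eq:s}, \eqref{eq:taylor} and \eqref{eq:mu},
$$s(q)\widehat V(q)=\pscal{A(q)h(q),V_q}=\pscal{h(q),\mu_q}=\widehat\mu(q)+O(m|q|).$$
In particular $|\widehat V(q)|\le Cm|q|^{-2}$, and \eqref{eq:head} follows from \eqref{eq:taylor}. Next, $V_q-\widehat V(q)h(q)$ has mean zero, and its image under $A_\perp(q)$ is $\Pi\mu_q$. For $K\ne0$, \eqref{eq:mu} thus gives
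$$\widehat V(q+K)-\widehat V(q)\,c_K(h(q))=\pscal{A_\perp(q)^{-1}e^{iK\cdot x},\mu_q}=O(m).$$
As $c_K(h(q))=q\cdot w_K+O(|q|^2)$, this proves \eqref{eq:wing}. \qed

\subsection{Proof of Proposition~\ref{prop:nonlinear}}
We drop the index $\nu$. The inequality $E(Q)\le E(0)=0$ reads
\begin{equation}\label{eq:energy}
t(Q)+\tfrac12\|V\|_{\cC'}^2\le\tfrac12\|\nu\|_\cC^2 .
\end{equation}
The potential $V$ is bounded, by \eqref{eq:rhobound} and Lemma~\ref{lem:basic}(4). By \eqref{eq:scf}, $P+Q$ preserves $H^2(\R^3)$ and commutes with $H-V$. Hence $[H,Q]=[V,P+Q]$ on $H^2(\R^3)$. Integrating $[G,Q]=G[H,Q]G$ over $\curv$, we obtain
\begin{equation}\label{eq:key}
\boxed{[P,Q]=\cD\big([V,P]+[V,Q]\big).}
\end{equation}

For $\phi\in L^\infty(\R^3)$ we set, with $F=GP=PG$,
$$S_\phi=\cD([\phi,P])=[\cD(\phi),P]=\cint(G\phi F-F\phi G)\,dz .$$
Let first $\phi\in C_c^\infty(\R^3)$. Then $S_\phi\in\gS_1$, and $[P,S_\phi]=-\cD(\phi)$ by Lemma~\ref{lem:basic}(3). The operators $[V,P]$, $[V,Q]$ and $[\phi,P]$ are in $\gS_2$, and $\tr(\cD(B)B')=\tr(B\cD(B'))$ for $B,B'\in\gS_2$. So \eqref{eq:key} and \eqref{eq:dual} yield
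\begin{equation}\label{eq:offdiag}
\begin{aligned}
\tr\big([P,Q]\,[\phi,P]\big)&=\tr\big([V,P]S_\phi\big)+\tr\big([V,Q]S_\phi\big)\\
&=\tr\big(V[P,S_\phi]\big)+\tr\big(Q[S_\phi,V]\big)\\
&=-\int_{\R^3}\phi\,\chi V+\tr\big(Q[S_\phi,V]\big).
\end{aligned}
\end{equation}

The point is now that $\phi$ commutes with $V$. By the Leibniz rule, each term of $[S_\phi,V]$ therefore contains a factor $[G,V]$ or $[F,V]$. Both have $\gS_2$ norm at most $C\|V\|_{\cC'}$, by Lemma~\ref{lem:basic}(2). Thus, for \emph{every} $\phi\in L^\infty(\R^3)$, we have $\tr(Q[S_\phi,V])=\tr(T\phi)$, where
$$T=\cint\Big(FQ[G,V]+[F,V]QG-GQ[F,V]-[G,V]QF\Big)dz$$
satisfies $\|T\|_{\gS_1}\le C\|Q\|_{\gS_2}\|V\|_{\cC'}$. For $\phi=1$ we have $S_\phi=0$, so $\tr(T)=0$.

Inserting \eqref{eq:offdiag} in \eqref{eq:density} gives $\rho_Q=-\chi V+r$, where $r$ is the density of the trace-class operator $Q^{++}+Q^{--}+T$. Hence $\int r=\tr_0(Q)$, and $\|r\|_{L^1}\le C\|\nu\|_\cC^2$ by \eqref{eq:Qbound} and \eqref{eq:energy}. Finally $AV=\nu-\rho_Q-\chi V=\nu-r$. \qed

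\subsection{Proof of Theorem~\ref{thm:main}}
(1) By Proposition~\ref{prop:nonlinear}, we may apply Proposition~\ref{prop:linear} to $V_\nu$, with $\mu=\nu-r_\nu$. The function $\widehat\mu$ is continuous and $\widehat\mu(0)=Z$. Since $(\widehat\nu-\widehat{\rho_\nu})(k)=|k|^2\widehat{V_\nu}(k)/(4\pi)$, the bounds \eqref{eq:head} and \eqref{eq:wing} give \eqref{eq:at0} and \eqref{eq:atK}. Choose $K$ with $w_K\ne0$. On some nonempty open cone we have $|q\cdot w_K|\ge c|q|$ with $c>0$. If $Z\ne0$, then \eqref{eq:atK} shows that $\widehat\nu-\widehat{\rho_\nu}\notin L^\infty(\R^3)$. Therefore $\rho_\nu\notin L^1(\R^3)$, and consequently $Q_\nu\notin\gS_1$.

\smallskip
(2) Let $\beta=\|\vc\nu\|_{L^2+\cC'}$ and $t=t(Q_\nu)$. From $E_\nu(Q_\nu)\le0$ and \eqref{eq:rhobound},
$$t\le\pscal{\nu,\rho_\nu}_\cC\le C\beta\,(t+t^{1/2}).$$
For small $\beta$ this gives $t\le C\beta^2$, and then $\|V_\nu\|_{L^2+\cC'}\le\beta+\|\rho_\nu\|_\cC\le C\beta$. Since $H^2\subset L^\infty\cap L^3$ and $\cC'\subset L^6$, we get $\|V_\nu H^{-1}\|\le C\beta<1$. So $H-V_\nu$ is injective and $\delta=0$ in \eqref{eq:scf}. Hence $Q_\nu$ is unique and $P+Q_\nu$ is a projector.

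Put $a=-Q_\nu^{--}$, $b=Q_\nu^{++}$ and $X=Q_\nu^{+-}$. The diagonal blocks of the relation $(P+Q_\nu)^2=P+Q_\nu$ are
$$a-a^2=X^*X,\qquad b-b^2=XX^* .$$
The operators $X^*X$ and $XX^*$ have the same nonzero eigenvalues, with multiplicity. For small $\beta$ we have $0\le a,b\le\frac12$ by \eqref{eq:Qbound}, and $\lambda\mapsto\lambda-\lambda^2$ is injective on $[0,\frac12]$. So $a$ and $b$ also have the same nonzero eigenvalues, and $\tr_0(Q_\nu)=\tr(b)-\tr(a)=0$. \qed

\subsection{Proof of Theorem~\ref{thm:macro}}
By scaling,
$$\|\nu_\eta\|_{L^1}=\|\nu\|_{L^1},\quad\|\nu_\eta\|_\cC^2=\eta\|\nu\|_\cC^2,\quad\widehat{\nu_\eta}(\eta k)=\widehat\nu(k),\quad\widehat{W^\eta_\nu}(k)=\eta^2\,\widehat{V_{\nu_\eta}}(\eta k).$$
Proposition~\ref{prop:nonlinear} gives $\|r_{\nu_\eta}\|_{L^1}\le C\eta\|\nu\|_\cC^2$ and $\|W_\nu^\eta\|_{\cC'}=\eta^{-1/2}\|V_{\nu_\eta}\|_{\cC'}\le\|\nu\|_\cC$. We use \eqref{eq:head} with $q=\eta k$ and $\mu=\nu_\eta-r_{\nu_\eta}$. For almost every $|k|<q_0/\eta$,
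$$\Big|\frac{k^T\eM k}{4\pi}\,\widehat{W^\eta_\nu}(k)-\widehat\nu(k)\Big|\le C\eta\,\big(|k|\,\|\nu\|_{L^1}+\|\nu\|_\cC^2\big).$$
Thus $\widehat{W^\eta_\nu}$ converges in $L^\infty_{\rm loc}(\R^3\setminus\{0\})$ to $4\pi\widehat\nu(k)/(k^T\eM k)$. This is the Fourier transform of the unique solution $W_\nu\in\cC'$ of the macroscopic equation. Since $W^\eta_\nu$ is bounded in $\cC'$, it converges weakly to $W_\nu$.

By \eqref{eq:s}, $A(q)^{-1}1=h(q)/s(q)$ for $0<|q|<q_0$. The fiber of $\vc^{-1/2}$ multiplies constants by $|q|/\sqrt{4\pi}$. Therefore
$$[\widetilde\epsilon^{\,-1}]_{00}(q)=\frac{|q|^2}{4\pi}\pscal{1,A(q)^{-1}1}=\frac{|q|^2}{4\pi s(q)},$$
and \eqref{eq:AW} follows from \eqref{eq:taylor}.

Finally, let $g(x)=Ox+x_0$ be a symmetry of the crystal, so that $O$ is orthogonal, $O\cR=\cR$ and $V_\per\circ g=V_\per$. Composition with $g$ commutes with $H$, hence with $\chi$ and $A$. From $A(e^{iq\cdot x}h(q))=s(q)e^{iq\cdot x}$ we deduce $A(O^Tq)(h(q)\circ g)=s(q)$. The uniqueness in Step~1 of Section~\ref{sec:prooflinear} gives $s(O^Tq)=s(q)$, so $\eM$ commutes with $O$. The rotations of the cube act irreducibly on $\R^3$, so a symmetric matrix which commutes with all of them is a multiple of the identity. \qed

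\end{document}
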